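\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde O}

\begin{document}
\title[The critical window for high-order components]{The critical window for high-order connected components in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the components formed by the $j$-sets of the random $k$-uniform hypergraph $\cH^k(n,p)$, where any two $j$-sets in a common edge are joined. For all $1\le j<k$ we show that the phase transition has a critical window of relative width $n^{-j/3}$. We determine the asymptotic size of the giant component and of the next largest components throughout the weakly supercritical regime, the size of the largest components throughout the weakly subcritical regime, and their limiting distribution inside the window. We also compute the first correction to the branching process threshold. It follows that a conjecture of Cooley, Kang and Koch holds for $j\le3$, fails for $j\ge4$, and holds for all $j$ once the threshold is corrected.
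\end{abstract}

\maketitle

\section{The phase transition in random graphs}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that the random graph $G(n,p)$ acquires a \emph{giant component} as $p$ passes $1/n$. Later work showed that this happens inside a \emph{critical window} of relative width $n^{-1/3}$, and described the largest components below, inside and above the window.

Write $\cL_i$ for the $i$-th largest component. For $\lambda\in\mathbb R$ let $B^\lambda(u):=B(u)+\lambda u-u^2/2$, where $B$ is a standard Brownian motion. Let $\gamma^\lambda$ be the decreasing sequence of the lengths of the excursions of $B^\lambda$ above its running minimum. Almost surely $\gamma^\lambda\in\ell^2$, see~\cite{Aldous}. (Limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to one.)

\begin{theorem}[Bollob\'as~\cite{Bol}; \L uczak~\cite{Luc}; Aldous~\cite{Aldous}]\label{thm:graph}
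Let $\eps=\eps(n)\to0$ and consider $G(n,(1+\eps)/n)$.
\begin{enumerate}[(a)]
\item If $\eps^3n\to-\infty$, then whp $|\cL_1|=(2\pm o(1))\eps^{-2}\log(|\eps|^3n)$.
\item If $\eps n^{1/3}\to\lambda$, then $(n^{-2/3}|\cL_i|)_{i\ge1}\to\gamma^\lambda$ in distribution in $\ell^2$.
\item If $\eps^3n\to\infty$, then whp $|\cL_1|=(2\pm o(1))\eps n$ and $|\cL_2|=(2\pm o(1))\eps^{-2}\log(\eps^3n)$.
\end{enumerate}
\end{theorem}

We extend all three statements to high-order connectivity in hypergraphs.

\section{The phase transition in random hypergraphs -- Main results}

Fix integers $1\le j<k$. In $\cH^k(n,p)$ each $k$-subset of $[n]$ is an edge independently with probability $p$. Join two $j$-sets if some edge contains both. The resulting classes of $j$-sets are the \emph{$j$-components}, and the size of a $j$-component is its number of $j$-sets. Put
\[
N:=\binom nj,\qquad m:=\binom kj-1,\qquad d:=k-j,\qquad D:=\binom{n-j}{d},\qquad p_g:=\frac1{m\binom nd}.
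\]

For $j=1$ the transition is well understood, see~\cite{BR,KL}. For general $j$, Cooley, Kang and Person~\cite{CKP} identified $p_g$ as the threshold. Cooley, Kang and Koch~\cite{CKK1,CKK2,CKK3} proved that for $p=(1+\eps)p_g$ whp
\begin{equation}\label{eq:old}
|\cL_1|=(1\pm o(1))\frac{2\eps}{m}N\qquad\text{and}\qquad|\cL_2|=o(\eps N),
\end{equation}
provided that $0<\eps\to0$, $\eps^3n^j\to\infty$ and $\eps^2n^{1-\delta}\to\infty$ for some constant $\delta>0$. Under the same conditions $|\cL_1|=O(\eps^{-2}\log n)$ at $p=(1-\eps)p_g$. In~\cite[Section~5]{CKK3} they conjectured that the last condition on $\eps$ can be dropped from both results. They also conjectured that at $p=(1+cn^{-j/3})p_g$ the largest components have size of order $n^{2j/3}$. Cooley, Fang, Del Giudice and Kang~\cite{CFDK} studied part of the subcritical regime in finer detail, and Dhara and Kang~\cite{DK} recently considered the case $k=j+1$ at a constant distance from the threshold.

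Our main result covers every $\eps\to0$.

\begin{theorem}\label{thm:main}
Let $1\le j<k$. There is a sequence $p_c=(1+o(1))p_g$ such that for every $\eps=\eps(n)\to0$ the $j$-components of $\cH^k(n,(1+\eps)p_c)$ satisfy the following.
\begin{enumerate}[(a)]
\item If $\eps^3N\to-\infty$, then for each fixed $i\ge1$ whp
\[|\cL_i|=(1\pm o(1))\,2m\,\eps^{-2}\log(|\eps|^3N).\]
\item If $\eps N^{1/3}\to m^{2/3}\lambda$ with $\lambda\in\mathbb R$, then $(m^{1/3}N^{-2/3}|\cL_i|)_{i\ge1}\to\gamma^\lambda$ in distribution in $\ell^2$.
\item If $\eps^3N\to\infty$, then for each fixed $i\ge2$ whp
\[|\cL_1|=(1\pm o(1))\frac{2\eps}{m}N\qquad\text{and}\qquad|\cL_i|=(1\pm o(1))\,2m\,\eps^{-2}\log(\eps^3N).\]
\end{enumerate}
\end{theorem}

By~(b), the range of $\eps$ in (a) and (c) is best possible. We define $p_c$ in~\eqref{eq:pc} below through the expected size of a component. It differs from $p_g$, in part because of short cycles.

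\begin{theorem}\label{thm:location}
If $j\le2$, then $p_c=(1+o(n^{-j/3}))p_g$. If $j\ge3$, then
\[
p_c=\Big(1+\frac bn+o\Big(\frac1n\Big)\Big)\frac1{mD}=\Big(1+\frac{jd+b}n+o\Big(\frac1n\Big)\Big)p_g,
\]
where
\[
b:=\frac{jd^2}{2m^2}\bigg[\Big(1+\frac{m^2}{m-d}\Big)^2-1-\frac{j-1}{j+1}(m+1)^2\bigg]-\frac{\one[d=1]}{2m}>0.
\]
\end{theorem}

For example, $b=j(4j-3)/(2(j-1)^2)$ when $k=j+1$. Theorem~\ref{thm:location} locates the window explicitly for $j\le3$. For $j\ge4$ its error term may exceed the width of the window, and we do not compute further terms. It does, however, decide the conjecture, in which we read orders of magnitude inside the window in probability.

\begin{corollary}\label{cor:conj}
Let $0<\eps\to0$ and $\eps^3n^j\to\infty$. Then \eqref{eq:old} holds whp at $p=(1+\eps)p_g$ if and only if $j\le3$ or $\eps n\to\infty$. The conjecture of~\cite{CKK3} is true for $j\le3$ and false for $j\ge4$.
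\end{corollary}

Since $b>0$, replacing $p_g$ by $1/(mD)$ does not rescue the conjecture for $j\ge4$. For the same reason the main theorem of the arXiv version of~\cite{CFDK}, which measures $\eps$ from $1/(mD)$, must exclude $\eps=O(1/n)$. Its hypotheses admit such values when $j\ge5$ and $d\ge3$.

Several ideas in the proof come from earlier work. Lemmas~\ref{lem:degrees} and~\ref{lem:search} are a version of the bounded degree lemma of~\cite{CKP,CKK3}. The tree-graph bound and the differential inequality for the expected component size go back to Aizenman and Newman~\cite{AN}, and Borgs et al.~\cite{BCHSS} used that expectation to define critical points of finite graphs. Building critical components from slightly subcritical ones is the strategy of~\cite{BBSW,BBN}. Exploration walks are used as in~\cite{Aldous,BR,NP}. For bond percolation on Hamming graphs, the size of the giant component was found by van der Hofstad and Nachmias~\cite{HN}, and a correction like that in Theorem~\ref{thm:location} by Federico et al.~\cite{FHHH}. We do not rely on these results for bond percolation.

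\section{Proofs}

In the usual search of a component, short cycles change the drift by a term of order $1/n$, and this can be far larger than $\eps$. We therefore expose the edges in two rounds. The first is subcritical, and its components, called \emph{blocks}, have a large expected size $\chi$. The search follows the edges of the second round and reveals whole blocks at once. Most of the effect of short cycles is then absorbed in the value of $\chi$, and the error left in the drift is only about $1/(n\chi)$. We can choose $\chi$ so that this is much smaller than $\eps$.

\subsection{Notation}

Let $V:=\binom{[n]}j$, with members $x,y,z$, and let $K^{(j)}$ be the family of $j$-subsets of a $k$-set $K$. We say that $K$ \emph{touches} $U\subset V$ if $K^{(j)}\cap U\ne\emptyset$. The \emph{incidence graph} of a hypergraph joins each edge $K$ to the members of $K^{(j)}$. An event is \emph{negligible} if its probability is $n^{-\omega(1)}$. Implicit constants depend only on $k$ and on constants that have been fixed.

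In $\cH_t$ each $k$-set appears as an edge a Poisson number of times with mean $t/(mD)$, independently. Its components are those of $\cH^k(n,p)$ with $p=1-e^{-t/(mD)}$. We always assume $0\le t\le1+1/(3k)$.

Let $\cH_t^U$ consist of the edges that do not touch $U$. Let $\cC_U(x)$ be the component of $x$ in $\cH^U_t$, with $\cC_U(x):=\emptyset$ for $x\in U$. Set $\cC_U(B):=\bigcup_{y\in B}\cC_U(y)$ and $\chi_U(x):=\E|\cC_U(x)|$, and omit $U$ if it is empty. Finally, set
\[
\chi=\chi(t):=\E|\cC(x)|,\qquad\tau(x,y):=\Pr(y\in\cC(x)).
\]
Revealing $A=\cC_U(B)$ only requires examining $k$-sets that touch $A$ and do not touch $U$. All other $k$-sets keep their original distribution, and we use this repeatedly.

We multiply functions on $V\times V$ as matrices and write $F(U,U'):=\sum_{x\in U,y\in U'}F(x,y)$. Let $Q(x,x):=0$, and for $x\ne y$ let $mD\,Q(x,y)$ be the number of $k$-sets containing $x\cup y$. Then $Q$ is symmetric and stochastic. Define
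\[
G(x,y):=n^{-|x\setminus y|},\qquad\Gamma(x,y):=G(x,y)+\chi/N .
\]
Then
\begin{equation}\label{eq:G}
Q=O(G),\qquad G(x,V)=O(1),\qquad G^2=O(G).
\end{equation}
For the last bound, note that $O(n^i)$ sets $z$ have exactly $i$ vertices outside $x\cup y$, and that each of them satisfies $|x\setminus z|+|z\setminus y|\ge|x\setminus y|+i$.

\subsection{Smooth sets}

We first show that the search does not accumulate around any set of fewer than $j$ vertices. For $L\subset[n]$ let $V_L:=\{y\in V:y\supset L\}$. For $f:V\to[0,\infty)$ let $\deg_L(f):=\sum_{y\in V_L}f(y)$ and $|f|:=\deg_\emptyset(f)$. We identify sets with their indicator functions.

\begin{lemma}\label{lem:degrees}
Suppose that for all $L$ with $1\le|L|\le j$,
\[\deg_L(f)\le(1+1/k)\deg_L(fQ)+O(h+|f|n^{-|L|}).\]
Then $\deg_L(f)=O(h+|f|n^{-|L|})$ for all such $L$.
\end{lemma}

\begin{proof}
Let $\ell=|L|$. If $L\subset z$, then $Q(z,V_L)=(\binom{k-\ell}{j-\ell}-1)/m\le j/k$. Otherwise $Q(z,V_L)=O(n^{-|L\setminus z|})$. Hence
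\[
\deg_L(fQ)\le\frac jk\deg_L(f)+O\Big(\sum_{L'\subsetneq L}n^{|L'|-\ell}\deg_{L'}(f)\Big).
\]
As $(1+1/k)j/k<1$, the claim follows by induction on $\ell$.
\end{proof}

\begin{lemma}\label{lem:tau}
\begin{enumerate}[(i)]
\item We have $\tau=O(\Gamma)$ and $\tau Q=O(\Gamma)$. If $x\cap y=\emptyset$, then both $\tau(x,y)$ and $\tau Q(x,y)$ are $(1+O(1/n+1/\chi))\chi/N$.
\item For some constant $c>0$ and all $0\le\theta\le c\chi^{-2}$ we have $\E e^{\theta|\cC(x)|}\le1+4\theta\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Considering the last edge of a shortest path gives $\tau(x,y)\le\one[x=y]+t\,\tau Q(x,y)$. So Lemma~\ref{lem:degrees} applies to $f=\tau(x,\cdot)$ with $h=1$. If $x\cap y=L$, then by symmetry
\[\tbinom{n-j}{j-|L|}\tau(x,y)\le\deg_L(f)=O(1+\chi n^{-|L|}).\]
Thus $\tau=O(\Gamma)$, and $\tau Q=O(\Gamma)$ by~\eqref{eq:G}. Both $\tau(x,\cdot)$ and $\tau Q(x,\cdot)$ have total mass $\chi$, of which $O(1+\chi/n)$ lies on $j$-sets meeting $x$. Both are constant on the other $j$-sets.

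(ii) For $u>0$ let $\Phi_r:=\sum_{1\le|X|\le r}u^{|X|}\Pr(X\subset\cC(x))$, where $X\subset V$. Then $\Phi_1=u\chi$ and $\Phi_N=\E(1+u)^{|\cC(x)|}-1$.

Suppose that $X\subset\cC(x)$ and $|X|\ge2$. Take a minimal subtree of the incidence graph containing $X$ and $x$, rooted at $x$. Descend to the first node that lies in $X$ or has at least two children. If this node is a $j$-set $w$, then $X$ splits into non-empty parts $X_1,X_2$ such that the events $w\in\cC(x)$, $X_1\subset\cC(w)$ and $X_2\subset\cC(w)$ are witnessed by disjoint sets of edges. If it is an edge $K$ with parent $w$ and children $w_1,\dots,w_s$, then $X$ splits into non-empty parts $X_1,\dots,X_s$ such that the same is true of the events $w\in\cC(x)$, ``$K$ is an edge'' and $X_i\subset\cC(w_i)$.

By the BK inequality~\cite{BK}, the probability that increasing events have disjoint witnesses is at most the product of their probabilities. Hence, as long as $\Phi_{r-1}\le1$,
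\[
\Phi_r\le\chi\Big(u+\Phi_{r-1}^2+\frac tm\sum_{s=2}^m\binom ms\Phi_{r-1}^s\Big)\le\chi(u+C\Phi_{r-1}^2)
\]
for a constant $C\ge1$. If $u\le1/(4C\chi^2)$, induction gives $\Phi_r\le2u\chi\le1$ for all $r$. Now take $u=e^\theta-1\le2\theta$.
\end{proof}

Call $S\subset V$ \emph{smooth} if $\deg_L(S)\le C_0(|S|n^{-|L|}+\log^2n)$ whenever $1\le|L|\le j$, where $C_0$ is a large constant. In contrast to~\cite{CKK1}, we need only an upper bound. For smooth $S$ and any $y$,
\begin{equation}\label{eq:smooth}
G(y,S\setminus\{y\})\le\sum_{L\subsetneq y}n^{|L|-j}\deg_L(S)=O\Big(\frac{|S|}N+\frac{\log^2n}n\Big).
\end{equation}

Write $\cH_t$ as a union of one or two independent \emph{layers} $\cH_{t'}$ whose parameters sum to $t$. A \emph{search} grows a set $S$ from one arbitrary $j$-set by two kinds of moves.
\begin{itemize}
\item Choose a pair, not chosen before, of some $x\in S$ and a layer. Reveal the remaining edges of this layer that contain $x$, and add their $j$-subsets to $S$.
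\item If $|S|\le N/2$, add a uniformly random \emph{root} from $V\setminus S$.
\end{itemize}

\begin{lemma}\label{lem:search}
Outside a negligible event, $S$ is smooth at all times during a search.
\end{lemma}

\begin{proof}
Fix $L$, and a constant $\theta>0$ with $e^{\theta m}-1\le(1+\frac1{3k})\theta m$. Let $\Delta$ be the increase of $\deg_L(S)$ in one move. In a move of the first kind each edge contributes at most $m$, so conditionally on the past
\[\log\E e^{\theta\Delta}\le(1+\tfrac1{3k})\theta t'Q(x,V_L).\]
In a move of the second kind $\log\E e^{\theta\Delta}=O(n^{-|L|})$. The sum of these bounds over all moves so far is at most $\theta(1+1/k)\deg_L(SQ)+O(|S|n^{-|L|})$. By the maximal inequality for non-negative supermartingales, with probability at least $1-e^{\theta-\theta\log^2n}$ we have at all times
\[\deg_L(S)\le(1+1/k)\deg_L(SQ)+O(|S|n^{-|L|})+\log^2n.\]
Take a union bound over $L$ and apply Lemma~\ref{lem:degrees}.
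\end{proof}

Define
\[
\kappa(U):=\max_{y\in V}\Gamma(y,U\setminus\{y\}),\qquad\delta=\delta(t):=\Big(\frac1n+\frac{\chi^3}N\Big)\log^2n,
\]
and call $U$ \emph{thin} if $\kappa(U)\le C_1\delta$, where $C_1$ is a large constant. Subsets of thin sets are thin. By Lemmas~\ref{lem:tau}(ii) and~\ref{lem:search} and by~\eqref{eq:smooth}, outside a negligible event
\begin{equation}\label{eq:thin}
\text{every component of $\cH_t$ has size at most $\chi^2\log^2n$ and is thin.}
\end{equation}

\subsection{The critical probability}

We need to know how much of a component is lost when a set $S$ is deleted. Let $x\notin S$ and $A:=\cC_S(x)$. A \emph{bridge} is a $k$-set that touches both $A$ and $S$. Let $B$ be the set of $j$-sets outside $A$ that lie in a bridge which is an edge. On a path from $x$ that ends outside $A$, the last edge touching $A$ is a bridge. Hence
\begin{equation}\label{eq:bridge}
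\cC(x)\setminus A=\cC_A(B).
\end{equation}
Given $A$, the bridges and $\cH_t^A$ are independent and have their original distributions. There are at most $mD\,Q(A,S)$ bridges, so
\begin{equation}\label{eq:B}
\E|B|\le mt\,\tau Q(x,S).
\end{equation}

\begin{lemma}\label{lem:loss}
Let $S,U\subset V$.
\begin{enumerate}[(i)]
\item If $x\notin S$, then $\chi-\chi_S(x)\le mt\chi\,\tau Q(x,S)$. For every $x$ we have $0\le\chi-\chi_S(x)=O(\chi\Gamma(x,S))$.
\item We have $0\le\sum_{y\in U}\chi_S(y)-\E|\cC_S(U)|=O(\delta\chi|U|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:bridge}, \eqref{eq:B} and Lemma~\ref{lem:tau}, since $\Gamma(x,S)\ge1$ for $x\in S$. For (ii), conditioning on $\cC(z)$ shows that
\begin{equation}\label{eq:overlap}
\E\big(|\cC(y)|\,\one[y\in\cC(z)]\big)=\chi-\E\chi_{\cC(z)}(y).
\end{equation}
By (i) and~\eqref{eq:G} this is $O(\chi\,\Gamma\tau(y,z))=O(\chi(G(y,z)+\chi^2/N))$, which is $O(\delta\chi)$ if $y\ne z$. The difference in (ii) is at most the sum of~\eqref{eq:overlap} over distinct $y,z\in U$.
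\end{proof}

\begin{lemma}\label{lem:ode}
We have $0\le1-\chi'(t)/\chi(t)^2=O(\delta(t))$.
\end{lemma}

\begin{proof}
Let $A=\cC(x)$. Adding a $k$-set $K$ that touches $A$ enlarges $A$ by $\cC_A(K^{(j)})$, so
\[
\chi'(t)=\frac1{mD}\,\E\sum_{K\text{ touches }A}|\cC_A(K^{(j)})|.
\]
Given $A$, there are at most $|A|D$ terms, each with mean at most $m\chi$. Hence $\chi'\le\chi^2$. If $A$ is thin, then at least $\sum_{z\in A}D(1-mQ(z,A))=(1-O(\delta))|A|D$ sets $K$ contain exactly one member of $A$. By Lemma~\ref{lem:loss}, each of these terms has mean $(1-O(\delta))m\chi$. Now use~\eqref{eq:thin}.
\end{proof}

The function $\chi(t)$ increases continuously from $1$ to $N$ on $[0,\infty)$. Define $t_1$, $t_c$ and $p_c$ by
\begin{equation}\label{eq:pc}
\chi(t_1)=\chi_1:=N^{1/3}n^{-1/6},\qquad t_c:=t_1+1/\chi_1,\qquad p_c:=1-e^{-t_c/(mD)}.
\end{equation}
For $t\le t_1$ we have $\delta=O(n^{-1/2}\log^2n)$. Lemma~\ref{lem:ode} gives $(1/\chi)'=-1+o(1)$ up to time $\min\{t_1,1+1/(3k)\}$, and $1/\chi$ is positive, so $t_1\le1+o(1)$. Therefore, for all $t\le t_1$,
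\begin{equation}\label{eq:chi}
t_c-t=\big(1+O(n^{-1/2}\log^2n)\big)/\chi(t).
\end{equation}
Moreover $\int_0^{t_1}\chi^3\le2\int_0^{t_1}\chi\chi'\le\chi_1^2$, and $\chi_1^2N^{-1}\log^2n=o(N^{-1/3})$. Integrating Lemma~\ref{lem:ode} from $t$ to $t_1$ thus gives
\begin{equation}\label{eq:tc}
t_c=t+\frac1{\chi(t)}+O\Big(\frac{\log^2n}{n\chi(t)}\Big)+o(N^{-1/3}).
\end{equation}
Taking $t=0$ shows that $p_c=(1+O(n^{-1}\log^2n)+o(N^{-1/3}))p_g$. This proves Theorem~\ref{thm:location} for $j\le2$.

\subsection{Deleting a smooth set}

The upper bound in Lemma~\ref{lem:loss}(i) turns out to be sharp. This is the source of the parabolic drift.

\begin{lemma}\label{lem:deplete}
Suppose that $t\le t_1$, $\chi\to\infty$ and $\kappa(S)\to0$. Let $S_x$ be the set of members of $S$ that are disjoint from $x$. Then, uniformly in $x$ and $S$,
\[\chi-\chi_S(x)\ge(1-o(1))\,m\chi^2|S_x|/N.\]
\end{lemma}

\begin{proof}
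By monotonicity we may assume that $S=S_x\ne\emptyset$. Put $\sigma:=|S|/N$, and let $A,B$ be as in~\eqref{eq:bridge}. We have $t\to1$ by~\eqref{eq:chi}, and $\E|B|=O(\sigma\chi)$ by~\eqref{eq:B} and Lemma~\ref{lem:tau}. Every set that we assume to be thin below lies in $\cC(x)$. By~\eqref{eq:thin}, these assumptions change expectations by only $n^{-\omega(1)}$.

Condition on $A$ and $B=\{y_1,y_2,\dots\}$, and let $U_i:=A\cup\cC_A(\{y_1,\dots,y_i\})$. Given also $U_{i-1}$, the mean of $|U_i\setminus U_{i-1}|$ is $\chi_{U_{i-1}}(y_i)$. This is $(1-O(\delta))\chi$ if $U_{i-1}$ is thin and does not contain $y_i$. If $B$ is thin, then $y_i\in U_{i-1}$ has probability at most $\tau(y_i,B\setminus\{y_i\})=O(\delta)$. Thus
\[\chi-\chi_S(x)\ge(1-o(1))\chi\,\E|B|-n^{-\omega(1)},\]
and it remains to show that $\E|B|\ge(1-o(1))m\sigma\chi$.

Let $\cK$ be the family of $k$-sets that are disjoint from $x$ and contain exactly one member of $S$. Since $\kappa(S)\to0$, we have $|\cK|=(1-o(1))|S|D$. Let $X$ count those $K\in\cK$ that contain exactly one member of $A$. Given a thin $A$, each $y\notin A$ lies in $B$ with probability $1-e^{-\lambda_y}$. Here $\lambda_y$ is $t/(mD)$ times the number of bridges containing $y$, so $\lambda_y\le tQ(y,A)=O(\delta)$ and $\sum_{y\notin A}\lambda_y\ge tX/D$. Hence $\E|B|\ge(1-o(1))\E X/D-n^{-\omega(1)}$. Next,
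\[
X\ge\sum_{K\in\cK}|(K^{(j)}\setminus S)\cap\cC(x)|-mD\,Q(\cC(x)\setminus A,S)-m\sum_{K\in\cK}\one\big[|K^{(j)}\cap\cC(x)|\ge2\big].
\]
We estimate the means of these three terms.

By Lemma~\ref{lem:tau}(i), the first has mean $(1+o(1))mD\sigma\chi$.

For any $y$ we have $\tau Q(y,y)=\sum_{z\ne y}\tau(y,z)Q(z,y)=O(\delta)$, and so $\tau Q(y,S)=O(\kappa(S)+\delta)=o(1)$. By~\eqref{eq:bridge}, the second term has mean at most $mD\,\E\sum_{y\in B}\tau Q(y,S)=o(D\sigma\chi)$.

If $\cC(x)$ is thin, then only $O(\delta D|\cC(x)|)$ $k$-sets contain two of its members. By symmetry, each of the $\Theta(ND)$ $k$-sets disjoint from $x$ does so with probability $O(\delta\chi/N)$. So the third term has mean $O(\delta D\sigma\chi)$.

Altogether $\E X\ge(1-o(1))mD\sigma\chi$, as required.
\end{proof}

\begin{lemma}\label{lem:second}
If $t\le t_1$ and $\chi\to\infty$, then $\E|\cC(z)|^2=(1+o(1))m\chi^3$.
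\end{lemma}

\begin{proof}
Summing~\eqref{eq:overlap} over $y$ gives $\E|\cC(z)|^2=\E\sum_y(\chi-\chi_S(y))$ with $S=\cC(z)$. By Lemma~\ref{lem:loss}(i) the sum is at most $(\chi+mt\chi^2)|S|$. If $S$ is thin, then by Lemma~\ref{lem:deplete} it is at least $(1-o(1))m\chi^2|S|$.
\end{proof}

\subsection{Exploring block by block}

The probability $(1+\eps)p_c$ corresponds to $t=t_c+(1+o(1))\eps$. It therefore suffices to prove Theorem~\ref{thm:main} for $\cH_t$ with $t=t_c+\eps$. Set
\[
\eps_*:=\max\{|\eps|,N^{-1/3}\},\qquad\eta:=\max\{\eps_*^{1/2},n^{-1/6}\},\qquad\chi:=\eta/\eps_*.
\]
Then $\eta\to0$, $\chi\to\infty$ and $\chi\le\chi_1$. Choose $t_0\le t_1$ with $\chi(t_0)=\chi$. \emph{Until the end of Section~\ref{sec:window}, the symbols $\cC$, $\chi_S$, $\tau$, $\Gamma$ and $\delta$ refer to $\cH_{t_0}$.} With $q:=t-t_0$, equation~\eqref{eq:chi} gives
\begin{equation}\label{eq:q}
q\chi=1+\eps\chi+o(\eta),\qquad\text{and}\qquad\delta=o(\eta).
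\end{equation}

Fix a constant $T$. Let $S$ be smooth with $\sigma:=|S|/N\le T\eps_*$, and let $y\in V$. By~\eqref{eq:smooth} we have $G(y,S\setminus\{y\})=o(\eta)$ and $\kappa(S)=O(\eta)$. Also $\frac\chi N|S\setminus S_y|=O(\eta/n+\chi N^{-1}\log^2n)=o(\eta)$. So Lemmas~\ref{lem:tau}(i), \ref{lem:loss}(i) and~\ref{lem:deplete} yield
\begin{equation}\label{eq:point}
\chi_S(y)=\chi\big(1-m\sigma\chi+o(\eta)\big)\qquad\text{uniformly for }y\notin S.
\end{equation}

Write $\cH_t$ as the union of $\cH_{t_0}$ and an independent \emph{sprinkled} layer $\cH_q$. The components of $\cH_{t_0}$ are the blocks. In the following search every discovered $j$-set is either \emph{active} or \emph{explored}. Step $s\ge1$ has two parts.
\begin{enumerate}[(1)]
\item If nothing is active, choose a uniformly random undiscovered root, reveal its block and make the members of this block active. Let $S_s$ be the set now discovered and $\cF_s$ the history so far.
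\item Take an active $x$ and reveal the remaining sprinkled edges containing it. Let $U$ be the set of undiscovered $j$-sets in these edges. Reveal their blocks, make the $W_s:=|\cC_{S_s}(U)|$ new $j$-sets active, and declare $x$ explored.
\end{enumerate}
Put $\zeta_s:=(W_s-1)/\chi$ and $Z_s:=\zeta_1+\dots+\zeta_s$. Let $\chi Y_s$ be the number of active $j$-sets after step $s$, with $Y_0=Z_0=0$. The component sizes of $\cH_t$ are the gaps between consecutive zeros of $Y$.

\begin{lemma}\label{lem:step}
Fix $T$ and condition on $\cF_s$. Then
\[\E\zeta_s^2\le m+o(1)\qquad\text{and}\qquad\E\big(|\zeta_s|^3e^{T\eps_*|\zeta_s|}\big)=O(\chi).\]
If $S_s$ is smooth and $|S_s|\le T\eps_*N$, then moreover
\[\E\zeta_s=\eps-m|S_s|/N+o(\eps_*)\qquad\text{and}\qquad\E\zeta_s^2=m+o(1).\]
All error terms are uniform.
\end{lemma}

\begin{proof}
We omit the index $s$. The number of edges revealed at $x$ is dominated by a Poisson variable $P$ of mean $q/m$. Revealing blocks one at a time, we can couple so that $W\le W^*$, where $W^*$ is a sum of $mP$ independent copies of $|\cC(x)|$. By~\eqref{eq:q} and Lemma~\ref{lem:second},
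\[\E W^*=1+o(1)\qquad\text{and}\qquad\E(W^*)^2=(m+o(1))\chi^2.\]
For $u=c\chi^{-2}$, Lemma~\ref{lem:tau}(ii) gives $\E e^{uW^*}=1+O(u)$. Since $v^3e^{v/2}=O(e^v-1)$ for $v\ge0$, we get $\E((W^*)^3e^{uW^*/2})=O(\chi^4)$. As $T\eps_*/\chi=o(u)$, the first two claims follow.

Now let $S$ be smooth with $\sigma=|S|/N\le T\eps_*$. Each $y\notin S$ lies in $U$ with probability $1-e^{-\lambda_y}$, where $\lambda_y\le qQ(x,y)=O(1/n)$. No $k$-set whose only member of $S$ is $x$ has been examined in the sprinkled layer. Hence $q(1-mQ(x,S))\le\sum_{y\notin S}\lambda_y\le q$, and $\E|U|=q(1-o(\eta))$. Also $\E|U|^2=O(q)$. By Lemma~\ref{lem:loss}(ii), \eqref{eq:point} and~\eqref{eq:q},
\[
\E W=q\chi\big(1-m\sigma\chi+o(\eta)\big)=1+\chi(\eps-m\sigma)+o(\eta).
\]
This gives the mean of $\zeta$, and shows that $\E(W^*-W)=o(1)$. Finally, by the Cauchy--Schwarz inequality,
\[
\E\big((W^*)^2-W^2\big)\le2\big(\E(W^*)^3\big)^{1/2}\big(\E(W^*-W)\big)^{1/2}=o(\chi^2).\qedhere
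\]
\end{proof}

Under the hypotheses of the second part, and for $|\theta|\le T\eps_*$, Taylor's theorem and $\eps_*\chi\to0$ give
\begin{equation}\label{eq:mgf}
\log\E e^{\theta\zeta_s}=\theta\,\E\zeta_s+\tfrac12m\theta^2+o(\eps_*^2).
\end{equation}
Likewise, after weighting by $e^{\theta\zeta_s}/\E e^{\theta\zeta_s}$, the variable $\zeta_s$ has mean $\E\zeta_s+m\theta+o(\eps_*)$ and bounded second moment.

The next lemma controls what is left when the search is stopped at a zero of $Y$.

\begin{lemma}\label{lem:rest}
Let $S$ be smooth with $|S|\le T\eps_*N$, and suppose that $\alpha:=m|S|/N-\eps\ge\eps_*/2$. Let $X$ be the size of the component of some $x\notin S$ in $\cH_t^S$. For large $n$,
\[
\E X\le C/\alpha\qquad\text{and}\qquad\Pr(X\ge s)\le C\alpha\exp\Big(-(1-o(1))\frac{\alpha^2s}{2m}\Big)\quad\text{for }s\ge\alpha^{-2},
\]
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
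Run the search in $\cH_t^S$ with $S$ regarded as explored, starting with $Y_0=|\cC_S(x)|/\chi$. By monotonicity $\E W_s\le q\max_y\chi_S(y)$ at every step, so $\E\zeta_s\le-\alpha+o(\eps_*)$ by~\eqref{eq:point}. The first part of Lemma~\ref{lem:step} still applies. With $\theta:=\alpha/m$ we obtain $\E e^{\theta\zeta_s}\le e^{-\psi}$ for some deterministic $\psi=(1-o(1))\alpha^2/(2m)$. Hence $e^{\theta Y_s+\psi s}$ is a supermartingale until $Y$ vanishes, which happens at time $X$. By Lemma~\ref{lem:tau}(ii),
\[\E e^{\psi X}\le\E e^{\theta Y_0}\le1+4\theta.\]
Thus $\psi\,\E X\le4\theta$ and $\Pr(X\ge s)\le4\theta/(e^{\psi s}-1)$.
\end{proof}

We now relate $Y$ to $Z$. Let $\underline Z_s:=\min_{u\le s}Z_u$, and let $\chi\Delta$ be the size of the largest block. By~\eqref{eq:thin}, whp $\Delta\le\chi\log^2n=o(N^{1/3})=o(\eps_*^2N)$. The process $Y-Z$ is non-decreasing. It increases only just after a zero of $Y$, and then by at most $\Delta$. Since $Y\ge0$, it follows that
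\begin{gather}
Z_s-\underline Z_s\le Y_s\le Z_s-\underline Z_s+\Delta,\label{eq:Y1}\\
\underline Z_{s'}\ge\underline Z_s-\Delta\quad\text{if $Y>0$ throughout $[s,s']$.}\label{eq:Y2}
\end{gather}

Fix $T$, and let $s^*$ be the first $s$ for which $S_s$ is not smooth or $|S_s|>(T+1)\eps_*N$. Let $M_s:=\sum_{u\le s}(\zeta_u-\E(\zeta_u\mid\cF_u))$. We use $O_p$ and $o_p$ for bounds in probability. Uniformly over $s<s^*$ with $s\le T\eps_*N$, Lemma~\ref{lem:step} and Doob's inequality give
\[M_s=O_p\big((\eps_*N)^{1/2}\big)\qquad\text{and hence}\qquad Z_s=O_p(\eps_*^2N).\]
By~\eqref{eq:Y1}, $\chi Y_s=O_p(\eta\eps_*N)$. Since $s\le|S_s|\le s+\chi Y_{s-1}+\chi\Delta$, we get $|S_s|=s+o_p(\eps_*N)$ for all $s\le\min\{s^*,T\eps_*N\}$. Together with Lemma~\ref{lem:search}, this shows that whp $s^*>T\eps_*N$. Summing the conditional means, uniformly for $s\le T\eps_*N$,
\begin{equation}\label{eq:Z}
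|S_s|=s+o_p(\eps_*N),\qquad Z_s=\eps s-\frac{ms^2}{2N}+M_s+o_p(\eps_*^2N).
\end{equation}

\subsection{Emergence of the giant component}

We prove parts (a) and (c) of Theorem~\ref{thm:main}. Here $\eps_*=|\eps|$ and $\Lambda:=\eps_*^3N\to\infty$, so $M_s=o_p(\eps_*^2N)$. Take $T=3$.

\smallskip\noindent\emph{The giant component.}
Let $\eps>0$. While $s<s^*$ and $|S_s|\le\eps N/(2m)$, equation~\eqref{eq:mgf} with $\theta=-\eps/(2m)$ shows that
\[\exp\Big(-\frac{\eps Z_s}{2m}+\frac{\eps^2s}{9m}\Big)\]
is a supermartingale. By the maximal inequality, whp $Z_s>0$ for all $s$ between $s_1:=\eps^{-2}\sqrt{\log\Lambda}$ and $\eps N/(3m)$. For any fixed small $\gamma>0$, equation~\eqref{eq:Z} shows that whp $Z$ stays positive up to time $(2/m-\gamma)\eps N$, and that $\underline Z$ then drops by $\Omega(\eps^2N)$ before time $(2/m+\gamma)\eps N$.

Let $s_2$ be the first zero of $Y$ after $s_1$. By~\eqref{eq:Y1} and~\eqref{eq:Y2}, whp $s_2=(2/m\pm o(1))\eps N$. The component completed at time $s_2$ has size between $s_2-s_1$ and $s_2$. All earlier components have size at most $s_1=o(\eps^{-2}\log\Lambda)$.

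For $\eps<0$ put $s_2:=0$. In both cases the set $S$ explored by time $s_2$ is whp smooth, with $m|S|/N-\eps=(1\pm o(1))\eps_*$. It remains to show that, for each fixed $i$, the $i$-th largest of the other components has size $(1\pm o(1))2m\eps_*^{-2}\log\Lambda$.

\smallskip\noindent\emph{Upper bound.}
Given $S$, the rest of the hypergraph is distributed as $\cH_t^S$. Let $s=(1+\gamma)2m\eps_*^{-2}\log\Lambda$ with $\gamma>0$ fixed. By Lemma~\ref{lem:rest}, the expected number of remaining components of size at least $s$ is at most
\[(N/s)\cdot O(\eps_*)\,\Lambda^{-1-\gamma+o(1)}=o(1).\]

\smallskip\noindent\emph{Lower bound.}
Fix $0<\gamma<1/10$ and consider the $\lfloor\gamma^2\eps_*N/m\rfloor$ steps after $s_2$. By~\eqref{eq:Z}, whp in each of them $s<s^*$ and $\E(\zeta_s\mid\cF_s)=-(1\pm2\gamma^2)\eps_*$. From the first step at which this fails, replace the $\zeta_s$ by independent normal variables with mean $-\eps_*$ and variance $m$. Whp this changes nothing, and now~\eqref{eq:mgf} and the remark after it always apply.

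Split these steps into $\Theta(\Lambda/\log\Lambda)$ intervals of length
\[h:=\lfloor(1-6\gamma)2m\eps_*^{-2}\log\Lambda\rfloor.\]
Take one interval, condition on the past, and let $\Sigma_u$ be the sum of its first $u$ increments. Put $\theta:=(1+\gamma)\eps_*/m$, and define a measure $\Pr'$ by the density $\prod_se^{\theta\zeta_s}/\E(e^{\theta\zeta_s}\mid\cF_s)$, with $s$ ranging over the interval. Under $\Pr'$ the increments have conditional means $(\gamma\pm3\gamma^2)\eps_*$ and bounded conditional variances. Since $\eps_*^2h\to\infty$, Doob's inequality shows that the event
\[\mathcal E:=\big\{|\Sigma_u-\gamma\eps_*u|\le4\gamma^2\eps_*h\text{ for all }u\le h\big\}\]
has $\Pr'(\mathcal E)\ge1/2$. On $\mathcal E$ we have $\Sigma_h\le2\gamma\eps_*h$, so by~\eqref{eq:mgf} the density is at most $\exp((1+5\gamma)\eps_*^2h/(2m))\le\Lambda^{1-\gamma}$. Hence $\Pr(\mathcal E)\ge\frac12\Lambda^{\gamma-1}$, whatever the past.

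The number of intervals in which $\mathcal E$ occurs therefore tends to infinity in probability. In each of them $\Sigma_u>0$ for $4\gamma h<u\le h$, so by~\eqref{eq:Y1} all these steps explore the same component. By the upper bound, whp each component accounts for only boundedly many such intervals. So for each fixed $i$, whp there are $i$ components of size at least $(1-4\gamma)h$ outside $S$. Letting $\gamma\to0$ proves (a) and (c).\qed

\subsection{The critical window}\label{sec:window}

We prove part (b). Here $\eps_*=\Theta(N^{-1/3})$. Over $O(N^{2/3})$ steps before $s^*$, the increments of $M$ have conditional variances $m+o(1)$, and their conditional third absolute moments sum to $O(\chi N^{2/3})=o(N)$. The martingale functional central limit theorem (see~\cite{HH}) and~\eqref{eq:Z} give
\[
(mN)^{-1/3}Z_{\lfloor um^{-1/3}N^{2/3}\rfloor}\longrightarrow B^\lambda(u)
\]
in distribution, uniformly on compact intervals. By Skorokhod's representation theorem we may assume that this convergence, and $\Delta/N^{1/3}\to0$, hold almost surely.

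Let $\cZ$ be the set of times at which $B^\lambda$ equals its running minimum. It is unbounded because $B^\lambda\to-\infty$. On compact intervals the law of $B^\lambda$ is equivalent to that of Brownian motion. So almost surely $\cZ$ has empty interior, it avoids any given positive time, and the running minimum is non-constant on every neighbourhood of every point of $\cZ$.

By~\eqref{eq:Y1}, every limit of rescaled zeros of $Y$ lies in $\cZ$. By~\eqref{eq:Y2}, every point of $\cZ$ is such a limit. Fix a large $u_0$, and stop the search at the first zero of $Y$ after rescaled time $u_0$. This rescaled stopping time converges to the first point $u_1$ of $\cZ$ after $u_0$. The ordered rescaled sizes of the explored components converge coordinatewise to the ordered lengths of the intervals of $[0,u_1]\setminus\cZ$. Their sums are bounded, so they also converge in $\ell^2$.

If $T$ is large, then with probability close to one Lemma~\ref{lem:rest} applies to the explored set, with $\alpha\ge(u_0-\lambda-o(1))m^{2/3}N^{-1/3}$. In that case the sum of the squared sizes of all remaining components has conditional mean at most $CN/\alpha=O(N^{4/3}/(u_0-\lambda))$, with a constant independent of $T$. Since $\gamma^\lambda\in\ell^2$, letting $u_0\to\infty$ completes the proof of Theorem~\ref{thm:main}.\qed

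\subsection{Locating the window}

We prove Theorem~\ref{thm:location} for $j\ge3$. From now on $t:=1-\log^{-3}n$, and all notation refers to $\cH_t$. By~\eqref{eq:chi} and~\eqref{eq:tc},
\[\chi=(1+o(1))\log^3n\qquad\text{and}\qquad t_c=t+1/\chi+o(1/n).\]
We write $\tO$ for bounds that hold up to powers of $\log n$. By~\eqref{eq:thin} and a Poisson tail bound for the degrees, outside a negligible event all components have at most $\log^{11}n$ edges.

Let $e$ be the number of edges of $\cC(x)$, counted with multiplicity. Let $\nu:=1+me-|\cC(x)|$ be the cycle rank of its incidence graph, and let $R:=D^{-1}\sum_K(|K^{(j)}\cap\cC(x)|-1)^+$. Exactly $D(|\cC(x)|-R)$ $k$-sets touch $\cC(x)$, and whether $K$ does so is independent of the multiplicity of $K$. Hence $m\,\E e=t(\chi-\E R)$, and
\begin{equation}\label{eq:identity}
t+\frac1\chi=1+\frac{\E\nu+t\,\E R}{\chi}.
\end{equation}
We evaluate the right-hand side by counting the simplest cycles and near-cycles.

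\smallskip\noindent\emph{Counting copies.}
A $j$-connected hypergraph with $e$ edges on $v$ vertices has \emph{excess} $j+de-v$. Build it one edge at a time, attaching each edge at a $j$-set already present. The excess counts how often one of the $d$ further vertices of an edge has been seen before. While $\tO(1)$ vertices have been seen, the expected number of edges at a given $j$-set that reuse $i$ vertices is $\tO(n^{-i})$. So $\cC(x)$ has excess at least $i$ with probability $\tO(n^{-i})$, for $i=1,2$.

Similarly, add to $\cH_t$ a fixed $j$-connected hypergraph $F$ with $\tO(1)$ edges and $w$ $j$-sets. With probability $1-\tO(1/n)$ its component has the same excess as $F$. By Lemma~\ref{lem:loss}(ii), this component has expected size $(1+\tO(1/n))w\chi$. Let $\mu$ be the expected number of copies of $F$ in $\cH_t$, and let $X_F$ count those in $\cC(x)$. Averaging over $x$ and conditioning on the presence of each copy (the Mecke formula) gives
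\begin{equation}\label{eq:copies}
\E\big(X_F\,\one[\cC(x)\text{ has the same excess as }F]\big)=(1+\tO(1/n))\,\mu w\chi/N.
\end{equation}

We need three types of $F$. A \emph{link path} of length $r$ consists of distinct $j$-sets $y_0,\dots,y_r$ that contain a common $(j-1)$-set, and edges $K_i\supset y_{i-1}\cup y_i$ with no further overlaps. A \emph{link cycle} is defined in the same way with $y_r=y_0$ and $r\ge3$. A \emph{double edge} is a pair of edges that share exactly $j+1$ vertices. Put $\rho:=td/m$, and note that $d<m$. Up to factors $1+\tO(1/n)$ in $\mu$, we have:
\[
\begin{array}{l|c|c|c}
F&\text{excess}&\mu/N&w\\\hline
\text{link path of length }r&0&j\rho^r/2&1+rm\\
\text{link cycle of length }r&1&j\rho^r/(2rn)&rm\\
\text{double edge}&1&\rho^2/(2(j+1)n)&2m+1-j
\end{array}
\]
Indeed, there are $Nj$ choices for $y_0$ and the $(j-1)$-set, and each step contributes $Dd\cdot t/(mD)=\rho$. A step that closes a cycle contributes $\rho/n$ instead. Paths are counted twice and cycles $2r$ times. For a double edge we choose a $(j+1)$-set and an unordered pair of edges containing it, each of which contributes $\rho/n$.

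\smallskip\noindent\emph{The term $R$.}
If the excess is $0$, then the incidence graph is a tree, and the nodes containing any given vertex form a subtree. In particular two edges share at most $j$ vertices. Suppose that a $(j+1)$-set contains three $j$-sets of the component. Then the subtrees of its vertices intersect pairwise, so they have a common node, and the $(j+1)$-set lies in an edge. Thus a $(j+1)$-set containing at least two $j$-sets of the component either lies in a unique edge and contains $j+1$ of them, or contains exactly two. In the latter case these two are the ends of a unique link path of length at least $2$, and every such path arises in this way.

Each $(j+1)$-set lies in $Dd/(n-j)$ $k$-sets, whereas only $\tO(D/n^2)$ $k$-sets contain $j+2$ vertices of the component. Hence
\[
R=\frac dn\Big(j\binom k{j+1}e+\#\{\text{link paths of length at least }2\}\Big)+\tO(n^{-2}).
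\]
Any component with $\tO(1)$ edges has $R=\tO(1/n)$, so positive excess contributes $\tO(n^{-2})$ to $\E R$.

\smallskip\noindent\emph{The term $\nu$.}
Excess $0$ gives $\nu=0$, and excess at least $2$ contributes $\tO(n^{-2})$ to $\E\nu$. A component of excess $1$ arises from a hypergraph $H$ of excess $0$ by identifying two vertices $v,v'$ that lie in no common edge. Then $\nu$ is the number of $(j-1)$-sets $L$ such that both $L\cup\{v\}$ and $L\cup\{v'\}$ are $j$-sets of $H$.

In the incidence tree of $H$, the path joining the subtrees of $v$ and $v'$ has as its ends two edges $K\ni v$ and $K'\ni v'$. The admissible sets $L$ are exactly the $(j-1)$-subsets of $K\cap K'$. So $\nu\in\{0,1,j\}$. If $\nu=j$, then $K$ and $K'$ become a double edge, which accounts for the whole cycle rank. If $\nu=1$, then $|K\cap K'|=j-1$, and the path from $L\cup\{v\}$ to $L\cup\{v'\}$ has at least three edges and becomes a link cycle. Thus, for excess $1$,
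\[\nu=j\cdot\#\{\text{double edges}\}+\#\{\text{link cycles}\}.\]

\smallskip\noindent\emph{Conclusion.}
Insert these expressions into~\eqref{eq:identity}, and use~\eqref{eq:copies}, $\E e=(1+o(1))\chi/m$ and $\binom k{j+1}=(m+1)d/(j+1)$. We obtain $t_c=1+\beta/n+o(1/n)$, where now $\rho=d/m$ and
\[
\beta=\frac{j(2m+1-j)\rho^2}{2(j+1)}+\frac{jm}2\sum_{r\ge3}\rho^r+\frac{dj(m+1)\rho}{j+1}+\frac{dj}2\sum_{r\ge2}(1+rm)\rho^r.
\]
Summing the series gives $\beta=b+\one[d=1]/(2m)$. When $d=1$ the first term of $\beta$ equals $1/(2m)$, so $b>0$ in all cases. Finally,
\[mDp_c=t_c-\frac{\one[d=1]}{2mn}+o(1/n)\qquad\text{and}\qquad\binom nd\Big/D=1+\frac{jd}n+O(n^{-2}).\]
This proves Theorem~\ref{thm:location}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
If $j\le3$, then $(p_c/p_g-1)N^{1/3}$ converges. So Theorem~\ref{thm:main} gives~\eqref{eq:old} and the rest of the conjecture. Let $j\ge4$, put $a:=jd+b$, and write $(1+\eps)p_g=(1+\eps')p_c$. If $\eps n\to\infty$, then $\eps'=(1+o(1))\eps$, and \eqref{eq:old} follows from Theorem~\ref{thm:main}(c).

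Otherwise pass to a subsequence on which $\eps n\to c\in[0,\infty)$, so that $\eps'=(c-a+o(1))/n$. If $c<a$, then part~(a) gives whp $|\cL_1|=O(n^2\log n)=o(\eps N)$. If $c\ge a$, then part~(c) and monotonicity give whp $|\cL_1|\le(1-a/c+o(1))2\eps N/m$. In both cases \eqref{eq:old} fails. The choice $\eps=1/n$ refutes the conjecture.
\end{proof}

\end{document}
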